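\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}
\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\RR{\mathcal{R}}\def\SS{\mathscr{S}}
\def\ot{\otimes}\def\bt{\boxtimes}\def\dd{\mathrm{d}}\def\rac{\triangleleft}
\def\fg{\mathfrak{g}}\def\fl{\mathfrak{l}}\def\fn{\mathfrak{n}}\def\fs{\mathfrak{s}}
\def\fq{\mathfrak{q}}\def\fe{\mathfrak{e}}\def\fo{\mathfrak{o}}\def\fL{\mathfrak{L}}
\def\tn{\tilde{\mathfrak{n}}}\def\fsl{\mathfrak{sl}}
\def\Gam{\varGamma}\def\gl{\varGamma_\ell}
\def\gdw{{}_W\varGamma^{\wedge}}\def\gds{{}_s\varGamma^{\wedge}}\def\gdu{{}_u\varGamma^{\wedge}}
\def\gdwl{{}_W\varGamma^{\wedge}_\ell}\def\gdsl{{}_s\varGamma^{\wedge}_\ell}
\def\gdwi{{}_W\varGamma^{\wedge}_{\mathrm{i}}}
\def\JW{{}_WJ}\def\Js{{}_sJ}\def\Ju{{}_uJ}\def\Jc{J_{\mathrm{cl}}}
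\DeclareMathOperator{\Rel}{Rel}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Tor}{Tor}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1.}}
\newcommand{\topic}[1]{\smallskip\noindent{\em #1.}}

\begin{document}
\title{Higher Order Differential Calculus\\ on Simple Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gam$ be the bicovariant first order differential calculus attached to a simple module of a simple quantum group, where $q$ is not a root of unity. We show that the left-invariant part of Woronowicz' external algebra has the character of the enveloping algebra of an explicit Lie superalgebra. It is finite dimensional only for the $N^2$-dimensional calculi on $SL_q(N)$. For these, the theorems of Heckenberger and Sch\"uler hold without the assumption that $q$ be transcendental.

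For the $N^2$-dimensional calculi on $SO_q(N)$ and $Sp_q(N)$ we find the Poincar\'e series. The defining ideal is {\em not} finitely generated: one new bi-invariant relation appears in each of the degrees $6,10,14,\dots$. This proves one conjecture of Heckenberger and Sch\"uler and disproves another. For transcendental $q$ we also compute the de Rham cohomology.
\end{abstract}

\sect{1} Woronowicz \cite{Wo} associated an external algebra $\gdw$ with every bicovariant first order differential calculus (FODC) $\Gam$. Its definition involves one antisymmetrizer in each degree, which makes its size hard to determine. It is a quotient of a quadratic algebra $\gds$, which in turn is a quotient of the universal calculus $\gdu$. For the $N^2$-dimensional calculi on $SL_q(N)$ and transcendental $q$, Heckenberger and Sch\"uler \cite{HS1} found the Poincar\'e series of the left-invariant and bi-invariant forms. They also showed that the three algebras agree if $N\ge3$. Full proofs are in \cite{S1}, and the de Rham cohomology was determined in \cite{HS3}.

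Less is known for other groups. For $O_q(N)$ and $Sp_q(N)$ the algebras $\gdu$ and $\gds$ were compared in \cite{S2}. In \cite{HS2} it was shown, for transcendental $q$, that $O_q(N)$ has nonzero forms in every degree, and $\gds$ was computed up to degree six for $O_q(3)$. That paper ends with two conjectures. The first says that the left-invariant part of $\gdw$ is infinite dimensional for $Sp_q(N)$. The second says that $\gds=\gdw$ for $O_q(N)$ and $Sp_q(N)$ if $q$ is transcendental. We know of no later work that decides them.

The aim of this paper is to treat all simple groups, all simple modules and all $q$ that are not roots of unity. The first main result, Theorem~\ref{main}, gives the Poincar\'e series in this generality and shows that the case of \cite{HS1} is the only one with a volume form. In particular the first conjecture is true. Theorem~\ref{typeA} removes the transcendence assumption from the results on $SL_q(N)$. The second main result, Theorem~\ref{osp}, describes the orthogonal and symplectic cases explicitly and shows that the second conjecture fails for every $N$. Roots of unity are not treated, and two parts of Theorem~\ref{osp} still need $q$ to be transcendental.

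Several ideas are borrowed. Adding a vertex to the Dynkin diagram in order to study the Nichols algebra of a module goes back to Rosso \cite{Ro} and Ufer \cite{U}. The reduction to multilinear components is modelled on Schechtman and Varchenko \cite{SV}. The twisted loop superalgebras of Section~5 occur in van de Leur's classification \cite{vdL}. Yamane \cite{Y} observed that the centre of $\fsl(N|N)$ forces infinitely many Serre type relations on the corresponding affine superalgebras and their quantizations. The same mechanism is behind Theorem~\ref{osp}(ii), although we do not use his presentations.

Section~2 fixes the notation and states the results. Theorems \ref{main} and \ref{typeA} are proved in Sections 3 and 4, and Theorem~\ref{osp} in Section~5.

\sect{2} Let $G$ be a connected complex algebraic group with simple Lie algebra $\fg$, and let $V$ be a simple $G$-module of dimension $N>1$. We also admit $G=SO(4)$ with $V=\C^4$. Fix an invariant form on $\fg$ which is positive and rational on weights, and let $\Omega\in\fg\ot\fg$ be its Casimir tensor. We write $q=e^\hbar$ and $q^x=e^{\hbar x}$. {\em Throughout, $q$ is not a root of unity.}

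\topic{Quantum groups and limits} The Hopf algebra $\A=\mathcal O(G_q)$ is spanned by the matrix coefficients of the $U_q(\fg)$-modules that deform finite dimensional $G$-modules. It is cosemisimple, its simple comodules have the classical characters, and its comodules carry a braiding $c$. See \cite{KS} for this and for the general theory of bicovariant calculi.

In suitable bases the braidings are matrices over $\Q[v,v^{-1}]$, where $v=q^{1/D}$ for some integer $D$. Hence dimensions for transcendental $q$ may be computed over the fraction field $K$ of $R=\C[[\hbar]]$. The {\em limit} of a subspace $Y\subseteq K^n$ is the image of $Y\cap R^n$ in $\C^n$. It has the same dimension as $Y$. The limit of a graded algebra is obtained by taking the limit of its defining ideal.

\topic{The calculi} A bicovariant bimodule $\Gam$ is determined by the Yetter--Drinfeld module $\gl$ of its left-invariant elements, whose action is denoted by $\rac$. A comodule $M$ gives two Yetter--Drinfeld modules $M_+$ and $M_-$, with actions defined by $c$ and $c^{-1}$. An element $\zeta$ of the centre of $G$ gives a character of $\A$, and so a one-dimensional module $\C_\zeta$ with trivial coaction. Following Jur\v co \cite{J} put
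\[
\gl=V^*_-\ot V_+\ot\C_\zeta,\qquad \dd a=\theta a-a\theta\quad(a\in\A),
\]
where $\theta$ is the canonical invariant of $V^*\ot V$. This is a bicovariant FODC of dimension $N^2$ (see Lemma~\ref{simple}). For $G=SL(N)$ and $V=\C^N$ or its dual one obtains the calculi $\Gam_{\pm,z}$ of \cite{HS1}. For simply connected $G$ and generic $q$, every irreducible bicovariant FODC of finite dimension greater than one arises in this way \cite{BS}.

We use the maps $\omega(a)=\theta\rac a-\varepsilon(a)\theta$ and $\SS(a)=\sum\omega(a_{(1)})\ot\omega(a_{(2)})$, and the right ideal $\RR=\ker\varepsilon\cap\ker\omega$.

\topic{Exterior algebras} Let $\sigma$ be the braiding of $\Gam$ and $A_k$ its $k$th antisymmetrizer. The tensor algebra of $\Gam$ contains ideals $\Ju\subseteq\Js\subseteq\JW$. The first two are generated by $\SS(\RR)$ and $\ker(I-\sigma)$, and $\JW=\bigoplus_k\ker A_k$. The quotients $\gdu,\gds,\gdw$ are differential graded Hopf algebras. On $\gdw$ the differential is the graded commutator with $\theta$. The subscripts $\ell$ and $\mathrm i$ denote left-invariant and bi-invariant forms, and $P(\,\cdot\,,t)$ is the Poincar\'e series. The new relations of degree $k$ form the space
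\[
\Rel_k=\ker A_k\big/\bigl(\ker A_{k-1}\ot\gl+\gl\ot\ker A_{k-1}\bigr),
\]
where the kernels are taken on left-invariant tensors.

Let $\fl=\fg\oplus\fg$, with the invariant form negated on the summand that acts on $V^*$, and let $X=V^*\bt V$. Then $X$ is a simple module over $U_q(\fl)=U_{q^{-1}}(\fg)\ot U_q(\fg)$, with braiding $c^{-1}\ot c$. Braiding all factors $V^*$ to the left gives comodule isomorphisms
\begin{equation}\label{twist}
\gl^{\ot k}\cong X^{\ot k}
\end{equation}
which intertwine the braid group actions \cite{S1,HS2}. At $q=1$ they are the obvious identifications. So the graded pieces of $\gdwl$, and the spaces $\Rel_k$, are those of the Nichols algebra $\B$ of $(X,-c^{-1}\ot c)$. In particular they are $U_q(\fl)$-modules and do not depend on $\zeta$.

\topic{A Lie superalgebra} Let $\alpha_1,\dots,\alpha_l$ be the simple roots of $\fl$, let $\alpha_0$ be the lowest weight of $X$, and put $a_{ij}=(\alpha_i,\alpha_j)$. Note that $a_{00}=0$. Consider the contragredient Lie superalgebra with matrix $(a_{ij})$ and generators $e_i,f_i$, of which only $e_0,f_0$ are odd. Let $\fn_+$ be the subalgebra generated by the $e_i$. It is the quotient of the free Lie superalgebra in which no nonzero element of height at least two commutes with all $f_i$. We call the degree in $e_0$ the {\em level}. Then
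\[
\fn_+=\fl_+\oplus\fn,\qquad \fn=\textstyle\bigoplus_{k\ge1}\fn_k ,
\]
where $\fl_+$ is the positive part of $\fl$. The part $\fn_k$ of level $k$ is an $\fl$-module of parity $k$, and $\fn$ is generated by $\fn_1\cong X$.

We can now state the results.

\begin{thm}\label{main}
Let $G$, $V$ and $\zeta$ be arbitrary, and let $q$ not be a root of unity.
\begin{itemize}
\item[(i)] $\gdwl$ and $U(\fn)$ have the same graded character. In particular
\[
P(\gdwl,t)=\prod_{k\ \mathrm{odd}}(1+t^k)^{\dim\fn_k}\prod_{k\ \mathrm{even}}(1-t^k)^{-\dim\fn_k}.
\]
\item[(ii)] $\gdwl$ is finite dimensional if and only if $\fg=\fsl(V)$. In all other cases it is nonzero in every degree.
\item[(iii)] The inclusion $\gdwi\subset\gdw$ induces an isomorphism in cohomology.
\end{itemize}
\end{thm}

\begin{thm}\label{typeA}
Let $G=SL(N)$, let $V$ be $\C^N$ or its dual, and let $q$ not be a root of unity.
\begin{itemize}
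\item[(i)] $P(\gdwl,t)=(1+t)^{N^2}$ and $P(\gdwi,t)=\prod_{j=1}^N(1+t^{2j-1})$.
\item[(ii)] $\gdwi$ is graded commutative, consists of closed forms, and is isomorphic to the de Rham cohomology of $\gdw$.
\item[(iii)] $\Js=\JW$. If $N\ge3$, then also $\Ju=\Js$. If $N=2$, then $\SS(\RR)$ has codimension one in $\ker(I-\sigma)_\ell$.
\end{itemize}
\end{thm}

\begin{thm}\label{osp}
Let $V=\C^N$. Let either $G=SO(N)$, $N\ge3$, $\epsilon=1$, or $G=Sp(N)$, $N\ge4$ even, $\epsilon=-1$. Let $q$ not be a root of unity.
\begin{itemize}
\item[(i)] The Poincar\'e series of the left-invariant forms is
\[
P(\gdwl,t)=\prod_{j\ge1}\frac{(1+t^{2j-1})^{N^2}}{(1-t^{4j-2})^{N^2+\epsilon N-2}\,(1-t^{4j})^{N^2-\epsilon N}}\,.
\]
\item[(ii)] Let $k\ge3$, and $k\neq4$ if $G=Sp(4)$. If $k\equiv2\pmod4$, then $\Rel_k$ is one-dimensional and is represented by a bi-invariant tensor. Otherwise $\Rel_k=0$. In particular $\JW$ is not finitely generated, and $\Js\ne\JW$.
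\item[(iii)] If $q$ is transcendental and $G\ne Sp(4)$, then
\[
P(\gdsl,t)=P(\gdwl,t)\prod_{j\ge1}(1-t^{4j+2})^{-1}.
\]
\item[(iv)] If $q$ is transcendental, the de Rham cohomology of $\gdw$ has the Poincar\'e series
\[
P(H^*(G,\C),t)\prod_{j\ge1}(1+t^{2j-1}).
\]
\end{itemize}
\end{thm}

\noindent Remarks. 1. The dimensions of $\gdwl$, $\gdsl$ and $\Rel_k$ depend only on $\sigma$. So they are the same for the standard calculi on $GL_q(N)$ and $O_q(N)$.

\noindent 2. For $SO_q(3)$ the dimensions of $\gdwl$ in degrees $0,\dots,6$ are
\[
1,\ 9,\ 46,\ 183,\ 628,\ 1938,\ 5513 .
\]
By (iii) those of $\gdsl$ are the same, except that the last is $5514$. This agrees with the computer calculation of $\gdsl$ in \cite{HS2}. The series in (iv) begins with $1+t+2t^3+2t^4$ when $\fg$ is simple of rank at least four, and these are the terms reported in \cite{HS3}.

\noindent 3. Some of the eigenvalues of $A_3$ listed in \cite{HS2} vanish at algebraic $q$ which are not roots of unity. By Theorem~\ref{main} the rank of $A_3$ does not drop there. Instead $A_3$ fails to be diagonalizable.

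\sect{3} We begin with a comparison result for Nichols algebras of diagonal type. Let $(a_{ij})$ be any symmetric rational matrix and let $p_i\in\{0,1\}$ be any parities. Let $T$ be the free algebra on the $e_i$, graded by multidegree. Let $J_q\subset T$ be the defining ideal of the Nichols algebra of the braiding
\[
e_i\ot e_j\mapsto(-1)^{p_ip_j}q^{a_{ij}}e_j\ot e_i .
\]
Let $\Jc$ be the kernel of $T\to U(\fn_+)$, where $\fn_+$ is the positive part of the contragredient Lie superalgebra with these data.

\begin{prp}\label{flat}
{\em (i)} The limit of $J_q$, formed over $K$, is $\Jc$.

{\em (ii)} In each multidegree, the dimension of $J_q$ and the number of its minimal generators are the same for all $q$ that are not roots of unity.
\end{prp}

\begin{proof}
We use three published theorems.
\begin{itemize}
\item[(a)] If all $p_i$ are zero, then (i) holds (Etingof and Kazhdan \cite[Theorem 3.4, Corollary 3.5]{EK}).
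\item[(b)] Let $\mathcal N$ be the Nichols algebra of $x_r\ot x_s\mapsto q_{rs}x_s\ot x_r$, $1\le r,s\le n$. Let $\mathcal L$ be the rank one local system on the complement of the diagonals in $\C^n$ with monodromies $q_{rs}q_{sr}$. Then the part of multidegree $(1,\dots,1)$ of $\Tor_j^{\mathcal N}(\C,\C)$ has the dimension of the intersection cohomology $IH^{n-j}(\C^n,\mathcal L)$. This is the multilinear summand of a theorem of Kapranov and Schechtman \cite[Section 3.3]{KSch}.
\item[(c)] The set of rank one $\mathcal L$ with $\dim IH^j(\C^n,\mathcal L)\ge k$ is a finite Boolean combination of torsion translates of subtori (Budur and Wang \cite[Theorem 1.4.1]{BW}).
\end{itemize}

Fix a multidegree $\beta$ of height $n$ and a word $e_{\pi(1)}\cdots e_{\pi(n)}$ of this multidegree. Take {\em even} letters $x_1,\dots,x_n$ with the matrix $(a_{\pi(r)\pi(s)})$. Let $\tilde T$ be the span of the $n!$ words containing each letter once. The group $\Sigma=\{w\in S_n:\pi w=\pi\}$ acts on $\tilde T$ by renaming letters. Let $\chi(w)$ be the sign of the permutation that $w$ induces on the set of $r$ with $p_{\pi(r)}=1$. Define
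\[
\phi\colon\tilde T\to T[\beta],\qquad x_{r_1}\cdots x_{r_n}\mapsto\pm\, e_{\pi(r_1)}\cdots e_{\pi(r_n)},
\]
with the sign of the order in which those $r$ occur. Then $\phi w=\chi(w)\phi$, so $\phi$ identifies the $\chi$-isotypic component of $\tilde T$ with $T[\beta]$.

The braid group action on $\tilde T$ commutes with $\Sigma$ and is intertwined by $\phi$. Let $\tilde J_q\subseteq\tilde T$ be the kernel of the braided symmetrizer. Let $\tilde J_q'$ be the sum of the kernels of the symmetrizers in the first $n-1$ and in the last $n-1$ positions. Their $\chi$-components are then identified with $J_q[\beta]$ and with the part of $J_q[\beta]$ generated in lower heights.

The same holds for $\Jc$. Indeed, let $\kappa$ be irrational, and consider the Verma module whose lowest weight has the value $\kappa$ on each $h_i=[e_i,f_i]$. It is simple, because a singular vector of height $m>0$ would change the Casimir eigenvalue by an element of $2m\kappa+\Q$. So $\Jc[\beta]$ consists of the elements which give zero when applied to the lowest weight vector and followed by any $n$ of the $f_i$. Explicitly, $\Jc[\beta]=\ker D_n\cdots D_1$, where $D_r$ fixes the first $r-1$ letters of a word and acts on the others by
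\[
e_{i_r}\cdots e_{i_n}\mapsto\sum_{s\ge r}\pm\Bigl(\kappa+\sum_{s'>s}a_{i_si_{s'}}\Bigr)e_{i_s}\,e_{i_r}\cdots\widehat{e_{i_s}}\cdots e_{i_n},
\]
with Koszul signs. The corresponding operators on $\tilde T$ commute with $\Sigma$ and are intertwined by $\phi$. Now (i) follows from (a) by taking $\chi$-components.

For (ii), note that $v\mapsto\mathcal L$ is a homomorphism of tori. The preimage of a torsion translate of a subtorus is either $\C^\times$ or a finite set of roots of unity. By (b) and (c), the multilinear Tor groups therefore have constant dimensions when $q$ is not a root of unity. This applies to every subset of the letters. The Euler characteristic of Tor is the inverse of the Hilbert series, so $\dim\tilde J_q$ is constant. So is $\dim\tilde J'_q=\dim\tilde J_q-\dim\Tor_2$.

The rank of the symmetrizer on each isotypic component can only drop when $q$ is specialized. The total rank does not drop, so none of these ranks does. In the same way, the two kernels which span $\tilde J'_q$ have constant dimension and so form vector bundles near any such $q$. The dimension of their sum can only drop on each isotypic component, and hence does not. Taking $\chi$-components gives (ii).
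\end{proof}

We return to the matrix $(a_{ij})$ of Section~2.

\begin{lem}\label{smash}
{\em (i)} $T/J_q\cong\B\,\#\,U_q^+(\fl)$, and the limit of $\gdwl$ is $U(\fn)$.

{\em (ii)} For $k\ge2$, the minimal generators of $J_q$ of level $k$ correspond, weight by weight, to the lowest weight vectors of $\Rel_k$. The same holds for $\Jc$ and the relations of $U(\fn)$.

{\em (iii)} The character of $\Rel_k$ does not depend on $q$. It is bounded by the character of the minimal relations of degree $k$ of $U(\fn)$.
\end{lem}

\begin{proof}
(i) The Nichols algebra of $e_1,\dots,e_l$ is $U^+=U_q^+(\fl)$. By \cite[Proposition 3.5]{AHS} and \cite[Proposition 8.6]{HSch}, $T/J_q$ is the smash product of $U^+$ with the Nichols algebra of the simple Yetter--Drinfeld module $(\ad U^+)e_0$. This is the simple $U_q(\fl)$-module of lowest weight $\alpha_0$, that is, $X$. Its braiding is a multiple of the $R$-matrix braiding, and evaluation on $e_0\ot e_0$ shows that the factor is $-1$. This gives the first claim.

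By Proposition~\ref{flat}, $T/J_q$ has the character of $U(\fn_+)\cong U(\fn)\ot U(\fl_+)$. Hence $\B$ has the character of $U(\fn)$. Over $R$, the map $T(X)\to T/J_q$ reduces modulo $\hbar$ to $T(X)\to U(\fn)\subset U(\fn_+)$. So the limit of the ideal of $\B$ lies in the ideal of $U(\fn)$, and the two are equal by dimension. Now use \eqref{twist}.

(ii) $T$ is the tensor algebra of its level one part over its level zero part. Its quotient $T'$ by the elements of $J_q$ of level at most one is therefore $T(X)\,\#\,U^+$. The image of $J_q$ in $T'$ is $J_X\ot U^+$, where $J_X$ is the ideal of $\B$. Modulo left and right multiples of positive height, this image becomes
\[
J_X\big/\bigl(XJ_X+J_XX+\textstyle\sum_{i\ge1}(\ad e_i)J_X\bigr).
\]
In level $k$ this is $\Rel_k/\sum_{i\ge1}e_i\Rel_k$, as required. The classical argument is identical.

(iii) The first claim follows from (ii) and Proposition~\ref{flat}(ii). For the second we may work over $K$. By Nakayama's lemma, lifts of generators of the limit of $J_X$ generate $J_X$.
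\end{proof}

For a simple comodule of lowest weight $\mu$, let $a_\mu$ be the diagonal matrix coefficient of the lowest weight vector. (With the opposite convention for $c$, read ``highest''.) Since the $R$-matrix is triangular,
\begin{equation}\label{amu}
(y'\ot y)\rac a_\mu=\zeta(a_\mu)\,q^{(\mu,\nu-\nu')}\,y'\ot y\qquad\text{in }M'_-\ot M_+\ot\C_\zeta
\end{equation}
for vectors $y',y$ of weights $\nu',\nu$. Here $\zeta(a_\mu)$ is a root of unity.

\begin{lem}\label{simple}
If $M$ and $M'$ are simple, then the Yetter--Drinfeld module $M'_-\ot M_+\ot\C_\zeta$ is simple. It determines $M$ and $M'$ up to isomorphism.
\end{lem}

\begin{proof}
The coaction determines $\nu+\nu'$. As $q$ is not a root of unity, \eqref{amu} determines $\nu-\nu'$. So the characters of $M$ and $M'$ are determined, and every submodule is graded by the pairs $(\nu',\nu)$. A submodule is stable under the coproducts of the Chevalley generators of $U_q(\fg)$, hence under the two summands of each coproduct separately. It is thus a module over $U_q(\fg)\ot U_q(\fg)$, and the claim follows.
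\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) was shown in the proof of Lemma~\ref{smash}(i). The product formula is the Poincar\'e--Birkhoff--Witt theorem.

(ii) If $\fn_2\ne0$, then $U(\fn)$ is nonzero in every degree. If $\fn_2=0$, then $U(\fn)=\Lambda(X)$. The space $\fn_2$ is spanned by the brackets $[x,x]$ with $x\in X$. Such a bracket vanishes if and only if it commutes with the part $X^*$ of level $-1$. Its bracket with $\xi\in X^*$ is a fixed nonzero multiple of the contraction of $\xi$ with $\Omega_\fl(x\ot x)$, where $\Omega_\fl$ is the Casimir tensor of $\fl$. So $\fn_2=0$ if and only if $\Omega_\fl$ vanishes on
\[
S^2X=(S^2V^*\bt S^2V)\oplus(\Lambda^2V^*\bt\Lambda^2V).
\]
Since $\Omega_\fl$ is the difference of two copies of $\Omega$, this means that $\Omega$ is scalar on $S^2V$ and on $\Lambda^2V$. Equivalently, $\Omega=a+b\cdot\mathrm{flip}$ on $V\ot V$. This is true for $\fg=\fsl(V)$. Conversely, suppose it holds. Then $b\ne0$, as $\Omega$ is nonzero and traceless. Contracting the first factor with a traceless matrix $Y$ gives $bY\in\fg$. Hence $\fg=\fsl(V)$.

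(iii) The space $H^0=\ker\dd\cap\A$ is a subcoalgebra, so it is a sum of coefficient spaces of simple comodules. If it contains $a_\mu$, then $\omega(a_\mu)=0$. By \eqref{amu}, $\zeta(a_\mu)q^{2(\mu,\nu)}=1$ for every weight $\nu$ of $V$, and hence $\mu=0$. Thus $H^0=\C$.

We now use a Hopf algebra version of Cartan's homotopy formula. Let $\rho$ be a closed $k$-form, and let $\Delta_\ell$ be the left coaction. The coproduct commutes with $\dd$, so $\Delta\rho$ is closed. The component of this equation in bidegree $(1,k)$ says that $(\dd\ot\mathrm{id})\Delta_\ell\rho$ lies in $\Gam\ot\mathrm{im}\,\dd$. Therefore the left coaction on $H^k$ takes values in $H^0\ot H^k$, and so is trivial. The same is true of the right coaction. Since $\A$ is cosemisimple, $\gdw$ is the direct sum of its isotypic subcomplexes, and only the trivial one can have cohomology.
\end{proof}

\sect{4} We turn to $SL_q(N)$.

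\begin{proof}[Proof of Theorem \ref{typeA}]
(i) Here $U(\fn)=\Lambda(\mathfrak{gl}_N)$. Its $SL(N)$-invariants have the stated Poincar\'e series, so Theorem~\ref{main}(i) applies.

(ii) Near any $q$ that is not a root of unity, the graded pieces of $\gdwl$ and $\gdwi$ have constant dimension by (i). So they form vector bundles, with a product that depends regularly on $v$. Graded commutativity holds for transcendental $q$ by \cite{HS1,S1}, and extends by continuity. As $\theta$ is bi-invariant, it follows that $\dd=0$ on $\gdwi$. Now apply Theorem~\ref{main}(iii).

(iii) The algebra $\Lambda(X)$ is quadratic, so $\Js=\JW$ by Lemma~\ref{smash}(iii). The braiding $c$ has the two eigenspaces $S^2V$ and $\Lambda^2V$ on $V\ot V$. By \eqref{twist},
\begin{equation}\label{ker}
\ker(I-\sigma)_\ell\cong\bigoplus_{M=S^2V,\ \Lambda^2V}M^*_-\ot M_+\ot\C_{\zeta^2}.
\end{equation}
The element $\theta\ot\theta$ of this space corresponds to a nondegenerate tensor in $(V^*\ot V^*)\ot(V\ot V)$. So both of its components are nonzero. By Lemma~\ref{simple}, the Yetter--Drinfeld morphism $a\mapsto(\theta\ot\theta)\rac a$ maps $\A$ onto \eqref{ker}.

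For $a\in\RR$ we have $\varepsilon(a)=0$ and $\theta\rac a=0$. Expanding the definition of $\SS$ then gives $\SS(a)=(\theta\ot\theta)\rac a$. Hence $\ker(I-\sigma)_\ell/\SS(\RR)$ is a quotient of $\A/\RR$, whose composition factors are $\C$ and $\gl$. If $N\ge3$, neither of these is a summand of \eqref{ker}, by Lemma~\ref{simple}. So the quotient is zero and $\Ju=\Js$. If $N=2$, the summand for $\Lambda^2V$ is trivial and is annihilated by $\RR$. It is the only summand that survives in the quotient.
\end{proof}

\sect{5} From now on $G$ and $V$ are as in Theorem~\ref{osp}. We scale the form so that the nonzero weights of $V$ have length one.

\topic{The loop superalgebra} Let $B\mapsto B^*$ be the adjoint for the invariant bilinear form $\langle\,,\rangle$ on $V$. Then $M_N(\C)=\C I\oplus\fs\oplus\fg$, where $\fs$ consists of the traceless self-adjoint matrices. This $\fg$-module is multiplicity free, $\fs$ is simple, $[\fs,\fs]=\fg$ and $[\fg,\fs]=\fs$. Moreover
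\[
\dim\fs=\tfrac12N(N+\epsilon)-1,\qquad\dim\fg=\tfrac12N(N-\epsilon).
\]

For $Y\in\fsl(N|N)$ let $Y^*$ be the adjoint on the orthogonal sum $V\oplus V$. Put $s_k=1$ for $k\equiv1,2$ and $s_k=-1$ for $k\equiv0,3\pmod4$. Define
\[
\fL_k=\{Y\tau^k:\ Y\in\fsl(N|N)\text{ has parity }k,\ Y^*=s_kY\},\qquad k\in\mathbb Z,
\]
where $\tau$ is a variable. Since $s_{j+k}=-(-1)^{jk}s_js_k$, the sum $\fL$ of these spaces is a Lie superalgebra. We have $\fL_0=\fl$, with the form $\frac12\str$. As $\fl$-modules,
\[
\fL_k\cong\begin{cases}X=M_N(\C),&k\text{ odd},\\ \fs'\oplus\fs''\oplus\C z_k,&k\equiv2\pmod4,\\ \fg'\oplus\fg'',&k\equiv0\pmod4.\end{cases}
\]
Here primes refer to the two diagonal blocks, and $z_k=I\tau^k$ is central. We set $z_k=0$ for $k\not\equiv2\pmod4$. For odd $k$ write
\[
x_k(B)=\begin{pmatrix}0&B\\ s_kB^*&0\end{pmatrix}\tau^k .
\]
For an even element $y=\diag(A,A')\tau^j$ write $yB=AB-BA'$. Then
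\begin{align}
[y,x_k(B)]&=x_{j+k}(yB),\label{eo}\\
[x_a(B),x_b(C)]&=\diag(s_bBC^*+s_aCB^*,\ s_aB^*C+s_bC^*B)\,\tau^{a+b}.\label{oo}
\end{align}

\begin{lem}\label{loop}
The algebra $\tn=\bigoplus_{k\ge1}\fL_k$ is generated by $\fL_1$, and
\[
\fn\cong\tn/\langle z_2,z_6,z_{10},\dots\rangle .
\]
\end{lem}

\begin{proof}
For even $k$, the space $[\fL_1,\fL_k]$ is a nonzero submodule of the simple module $\fL_{k+1}$. For odd $k$, formula \eqref{oo} with $B=I$ shows that $[\fL_1,\fL_k]$ has the same projection to each diagonal block as $\fL_{k+1}$. The latter is multiplicity free, so the two spaces are equal. In the same way $\fL_{-1}$ generates the negative part.

Let $e_0\in\fL_1$ be a lowest and $f_0\in\fL_{-1}$ a highest weight vector. The supertrace pairs $\fL_1$ nondegenerately with $\fL_{-1}$. So after scaling, $e_0$, $f_0$ and the Chevalley generators of $\fl$ satisfy the contragredient relations for $(a_{ij})$.

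Now work modulo the $z_k$. An element of level $k\ge1$ which commutes with all $f_i$ commutes with $\fL_{-1}$. If $k$ is even, \eqref{eo} shows that it is zero. If $k$ is odd, it lies in a proper submodule of a simple module, so it is zero again. This property characterizes $\fn_+$.
\end{proof}

\topic{Classical relations} The flip decomposes $X\ot X=M_N(\C)\bt M_N(\C)$ into
\begin{equation}\label{sq}
\begin{aligned}
S^2X&=(\C\oplus\fs)\bt(\C\oplus\fs)\ \oplus\ \fg\bt\fg,\\
\Lambda^2X&=(\C\oplus\fs)\bt\fg\ \oplus\ \fg\bt(\C\oplus\fs).
\end{aligned}
\end{equation}
The kernel of the bracket $S^2X\to\tn_2$ is therefore $\fs\bt\fs\oplus\fg\bt\fg$.

\begin{prp}\label{quad}
If $G\neq Sp(4)$, then $\tn$ is defined by its relations of degree two. If $G=Sp(4)$, it is defined by these together with the relation $[\fs',\fs'']=0$ of degree four.
\end{prp}

\begin{proof}
Let $\fq$ be the Lie superalgebra with this presentation. It carries an action of $\fl$ and maps onto $\tn$. We show by induction on $k\geq3$ that $\fq_k=\tn_k$. So assume this in all lower degrees. Then $z_j$ is central in $\fq$ for $j\le k-2$, since it commutes with $\fq_1$.

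{\em Step 1: if $4\mid k$, then $\fq_k$ has no invariants.} Let $\lambda$ be an invariant functional on $\fq_k$. For $0<a<k$ the form $\lambda([u,u'])$ descends to $\fn_a\times\fn_{k-a}$. The supertrace at $\tau=1$ pairs these spaces nondegenerately. So $\lambda([u,u'])=\str(\delta(u)u')$ for an $\fl$-linear map $\delta$ that preserves degrees. By the Jacobi identity, $\delta$ is a derivation in degrees below $k$. It is a scalar $\gamma$ on $\fn_1$, hence equal to $a\gamma$ on $\fn_a$. On $\fn_1\times\fn_{k-1}$ the bracket is symmetric and the supertrace form is antisymmetric. So $\gamma=-(k-1)\gamma$. Thus $\gamma=0$ and $\lambda=0$.

{\em Step 2: $k=3$.} Write $X=V\ot V$ and $w_i=x_1(u_i\ot v_i)$. By \eqref{oo}, the first block of $[w_i,w_j]$ is $\pm\langle v_i,v_j\rangle$ times $u_i\ot u_j+(u_i\ot u_j)^*$. Given $v_3$, choose $v_1,v_2$ orthogonal to $v_3$ with $\langle v_1,v_2\rangle\ne0$. This is possible since $N-1>N/2$. Then $[w_1,w_3]$ and $[w_2,w_3]$ lie in $\fs''$. As $u_1$ and $u_2$ vary, the elements $[w_1,w_2]$ span $\fq_2$ modulo $\fs''$. The Jacobi identity now gives $\fq_3=[\fs'',\fq_1]$. By symmetry, $\fq_3=[\fs',\fq_1]$.

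So $\fq_3$ is a quotient of both $V\bt(\fs\ot V)$ and $(\fs\ot V)\bt V$. As $V$ occurs once in $\fs\ot V$, we get $\fq_3\cong X$.

{\em Step 3: $k=4$.} The space $\fq_4$ is the image of $X\ot X$ under $\psi(B\ot C)=[x_1(B),x_3(C)]$. For $y\in\fq_2$ and $r\in S^2X$ with image $\bar r\in\fq_2$, we have
\begin{equation}\label{four}
[y,\bar r]=2\psi\bigl((1\ot y)r\bigr).
\end{equation}
For $y\in\fs'$, the operator $1\ot y$ is, up to sign, right multiplication by $y$ in the first factor of $M_N(\C)\bt M_N(\C)$. Take $r$ with $\bar r=0$. It follows that $\psi$ kills $(\fs\fs)\bt\fs$ and $(\fg\fs)\bt\fg$, where $\fs\fs$ and $\fg\fs$ are the spans of matrix products. By symmetry it also kills their mirror images.

The submodule $\fs\fs$ contains $\C I$ and $[\fs,\fs]=\fg$. Unless $G=Sp(4)$, some element of $\fs$ has a nonscalar square, so $\fs\fs$ contains $\fs$ as well. For $G=Sp(4)$, formula \eqref{four} with $r\in\C\bt\fs$ shows that the extra relation says $\psi(\fs\bt\fs)=0$.

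The submodule $\fg\fs$ contains $\fs$, because the self-adjoint parts of its elements span $[\fg,\fs]$. It also contains $\fg$. Indeed, an element of $\fg$ which is trace-orthogonal to $\fg\fs$ anticommutes with $\fs$. It then commutes with $[\fs,\fs]=\fg$ and so is zero.

Hence $\psi$ kills everything except $\fg\bt\C$, $\C\bt\fg$ and $\C\bt\C$. Step 1 excludes the last of these.

{\em Step 4: a derivation.} Consider the even derivation from the free Lie superalgebra on $X$ to $\fq$ given by $x_1(B)\mapsto x_3(B)$. By Step 3, $\psi$ is antisymmetric, so this derivation kills all elements of degree two. The defining relations of $\fq$ lie in the subalgebra generated by such elements. We therefore obtain an $\fl$-linear derivation $\partial$ of $\fq$ with $\partial\fq_2=0$.

Define $x_{2j+1}(B)=\partial^jx_1(B)$ in $\fq$. These elements lift the ones in $\tn$, since $\partial$ lifts $\frac12\ad(\diag(I,-I)\tau^2)$. Let $\fo$ be their span, and let $\fe$ be the subalgebra generated by $\fs'\oplus\fs''\subset\fq_2$. Applying powers of $\partial$ shows that \eqref{eo} holds in $\fq$ for $y\in\fq_2$ and all odd positive indices. Thus
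\[
[\fq_2,\fo]\subseteq\fo,\qquad[\fe,\fo]\subseteq\fo,\qquad\partial\fe=0.
\]
Moreover $\fq_j=\fe_j+\C z_j$ for even $j<k$. Since $[\fs',\fs'']=0$, the algebra $\fe$ is the sum of the subalgebras generated by $\fs'$ and by $\fs''$. So on each simple constituent of $\fe$, one of $\fg'$ and $\fg''$ acts trivially.

{\em Step 5: $k\ge5$ odd.} We have $\fq_k=[\fq_1,\fq_{k-1}]\subseteq\fo+[\fq_1,z_{k-1}]$. Suppose $z_{k-1}\neq0$ and $B\ne0$. Choose $C$ with $\tr BC^*\ne0$. Then $[x_1(B),x_{k-2}(C)]$ has a nonzero component along $z_{k-1}$, and
\[
2\,[x_1(B),[x_1(B),x_{k-2}(C)]]=[[x_1(B),x_1(B)],x_{k-2}(C)]\in\fo .
\]
Hence $[x_1(B),z_{k-1}]\in\fo$. So $\fq_k=x_k(X)$, as required.

{\em Step 6: $k\ge6$ even.} Now $\fq_k$ is the image of $\psi(B,C)=[x_1(B),x_{k-1}(C)]$. The element $\partial z_{k-2}$ is invariant, and it can be nonzero only if $4\mid k$. By Step 1 it vanishes, so $\partial\fq_{k-2}=0$. This means that
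\[
[x_{a+2}(B),x_b(C)]=-[x_a(B),x_{b+2}(C)]\qquad\text{for }a+b=k-2 .
\]
Hence $\psi$ is symmetric if $k\equiv2$ and antisymmetric if $k\equiv0\pmod4$. For $y\in\fs'\oplus\fs''$ it also follows that
\[
\psi(B,yC)-\psi(yB,C)=[y,[x_1(B),x_{k-3}(C)]]\in\fe .
\]
Applying this twice gives $\psi(gB,C)+\psi(B,gC)\in\fe$ whenever $g$ is a commutator of two such operators $y$. These commutators span $\fl$, so $\fl$ acts trivially on $\fq_k/\fe_k$.

Thus one of $\fg'$ and $\fg''$ acts trivially on each simple constituent of $\fq_k$. By \eqref{sq}, $\fq_k$ is a quotient of $\fs'\oplus\fs''\oplus\C$ in the symmetric case and of $\fg'\oplus\fg''$ in the antisymmetric case. So $\fq_k=\tn_k$.
\end{proof}

\topic{The central relations survive quantization} We work over $R$ and write $J$ for the intersection of $J_q$ with the free $R$-algebra on the $e_i$. By Lemmas \ref{smash}(ii) and \ref{loop} and Proposition~\ref{quad}, the ideal $\Jc$ has a system of homogeneous generators of the following kind. In level at most one they are the Serre relations. In higher levels they are lowest weight vectors of the relations of $\fn$. For each $k\equiv2\pmod4$ there is one generator of level $k$ and weight zero, a Lie element mapping to $z_k$. All the others have nonzero weight.

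Lift these to homogeneous elements of $J$, and call the lifts of weight zero $Z_2,Z_6,\dots$. By Nakayama's lemma the lifts generate $J$.

\begin{prp}\label{rep}
Let $m\ge6$ and $m\equiv2\pmod4$. There is a representation $\varrho$ of the free algebra on a free $R$-module of finite rank with the following properties. It kills all elements of $J$ of level less than $m$. Modulo $\hbar$ it comes from a representation of $\fL$ in which $z_m$ acts by a nonzero scalar. In particular $\varrho(Z_m)\neq0$.
\end{prp}

\begin{proof}
Let $\tilde U$ be generated by the Cartan subalgebra of $\fl$ and by $e_i,f_i$, $0\le i\le l$. Impose only the weight relations and the supercommutators
\[
[e_i,f_j]=\delta_{ij}\,\frac{q^{h_i}-q^{-h_i}}{q-q^{-1}},
\]
where $h_i$ is dual to $\alpha_i$. Tensor products of modules are formed with the usual coproduct. For homogeneous $y$ in the free algebra on the $e_i$, the supercommutator $[y,f_i]$ is a combination of $\partial_i(y)q^{h_i}$ and $q^{-h_i}\partial_i'(y)$. Here $\partial_i$ and $\partial_i'$ are the two skew derivations, and they preserve $J$.

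For a unit $\xi\in R$ define a $\tilde U$-module $L(\xi)=R^{N|N}$ as follows. For $i\ge1$, let $e_i$ and $f_i$ act by the vector representations of the two factors of $U_q(\fl)$. Let $e_0$ and $f_0$ act by their classical matrices, with $\tau=\xi$. The matrix $e_0$ sends the highest weight vector of each block to a multiple of the lowest weight vector of the other block, and kills all other weight vectors. The matrix $f_0$ does the reverse. Hence $[e_0,f_i]=[f_0,e_i]=0$ for $i\ge1$. The eigenvalues of $h_0$ are $0$ and $\pm1$, so the relation for $[e_0,f_0]$ holds too.

Put $r=m/2$, an odd number. Let $\varrho$ be the representation on $L(\xi_1)\ot\dots\ot L(\xi_r)$, where the $\xi_j$ reduce modulo $\hbar$ to the distinct $r$th roots of unity. For $k\equiv2\pmod4$, the trace of $\varrho(Z_k)$ is a polynomial in the $\xi_j$ over $R$, and
\[
\tr\varrho(Z_k)\equiv(2N)^r\textstyle\sum_j\xi_j^k\pmod\hbar .
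\]
At the roots of unity this sum is zero for $k<m$ and nonzero for $k=m$. Their fourth powers are distinct, so the Jacobian matrix $(k\xi_j^{k-1})$, $k=2,6,\dots,m-4$, has full row rank by Vandermonde. By Hensel's lemma we can choose the $\xi_j$ so that $\tr\varrho(Z_k)=0$ exactly, for all these $k<m$.

Modulo $\hbar$, the $f_i$ generate a Lie superalgebra containing $\bigoplus_{k<0}\fL_k$. Evaluation at $r$ nonzero points with distinct fourth powers maps this algebra onto $\fsl(N|N)^{\oplus r}$. By Nakayama's lemma, the $\varrho(f_i)$ therefore generate the full matrix algebra over $R$.

We show by induction on height that $\varrho$ kills each generator $y$ of $J$ of level less than $m$. The elements $\partial_i(y)$ and $\partial'_i(y)$ lie in the ideal generated by such generators of smaller height. So $\varrho(y)$ supercommutes with all $\varrho(f_i)$, and is a scalar. If $y$ has nonzero weight, this scalar is zero. Otherwise $y=Z_k$ with $k<m$, and the scalar is zero because its trace is.
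\end{proof}

\begin{proof}[Proof of Theorem \ref{osp}]
(i) Combine Theorem~\ref{main}(i) with Lemma~\ref{loop}.

(ii) Lemma~\ref{loop} and Proposition~\ref{quad} give a presentation of $\fn$. By Lemma~\ref{smash}(iii), $\Rel_k=0$ for the degrees $k\not\equiv2\pmod4$ under consideration, and $\Rel_k$ is at most one trivial module for $k\equiv2\pmod4$. Proposition~\ref{rep} shows that over $K$ the ideal $J_q$ needs a generator of level $m$ for each $m=6,10,\dots$. By Lemma~\ref{smash}(ii) and (iii), $\Rel_m\ne0$ for every $q$ that is not a root of unity. By cosemisimplicity it has a bi-invariant representative.

(iii) Over $K$, the quadratic relations generate a braided Hopf ideal of $T(X)$. Its limit is a Hopf ideal of the cocommutative Hopf superalgebra $T(X)$. So the limit of $\gdsl$ is $U(\mathfrak m)$ for a graded Lie superalgebra $\mathfrak m$ generated by $X$. By Proposition~\ref{quad} there are surjections
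\[
\tn/\C z_2\to\mathfrak m\to\fn .
\]
The kernel of the first is spanned by some of the $z_m$ with $m\ge6$. The representation of Proposition~\ref{rep} kills the relations of level at most two, so its reduction modulo $\hbar$ is a representation of $\mathfrak m$. In it $z_m$ acts nontrivially. Hence $\mathfrak m=\tn/\C z_2$, which gives the formula.

(iv) The complex $\gdwi$ does not depend on $\zeta$. By Theorem~\ref{main}(iii) we may thus take $\zeta=1$ and work over $K$. Let $\mathcal C$ be the $R$-form of $\gdw$ generated by the matrix coefficients and by $\gl$. It is a differential graded Hopf algebra over $R$. Its isotypic subcomplexes for the left coaction are free of finite rank in each degree.

We use the Bockstein spectral sequence of $\mathcal C$, following Browder's method \cite{Br}. Its first page is $E_1=H(\mathcal C/\hbar\mathcal C)$, and $\dd_r$ is induced by $\hbar^{-r}\dd$. Every page is a differential graded Hopf algebra, and $E_\infty$ has the dimensions of $H(\mathcal C\ot_RK)$.

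By Lemma~\ref{smash}(i), $\mathcal C/\hbar\mathcal C=\mathcal O(G)\ot U(\fn)$. Here $\mathcal O(G)$ is central and the differential is $\ad x_1(I)$. By \eqref{eo} and \eqref{oo}, this differential acts on $\fn$ by
\begin{align*}
x_k(C)&\mapsto\diag(C+s_kC^*,\ C+s_kC^*)\,\tau^{k+1},\\
\diag(A,A')\tau^j&\mapsto x_{j+1}(A'-A).
\end{align*}
Recall that $z_{k+1}=0$ in $\fn$. It follows that the cohomology of $\fn$ is the direct sum of $x_1(\fg)$ and the lines spanned by $y_k=x_k(I)$, for odd $k$. It is purely odd, hence abelian. Symmetrization identifies the complex $U(\fn)$ with the graded symmetric algebra of the complex $\fn$, so
\[
E_1=\mathcal O(G)\ot\Lambda(\fg)\ot\Lambda(y_1,y_3,y_5,\dots).
\]

Since $c^2=1+2\hbar\Omega+O(\hbar^2)$, the map $\dd_1\colon\mathcal O(G)\to\mathcal O(G)\ot\fg$ is a nonzero multiple of the classical differential, with $\fg\cong\fg^*$. As $\dd_1$ is a derivation of square zero, $\mathcal O(G)\ot\Lambda(\fg)$ is the algebraic de Rham complex of $G$. The $y_k$ are primitive, so each $\dd_1y_k$ is primitive of positive even degree. A primitive element of positive degree in $E_1$ is left-invariant, and so is a linear combination of the odd generators. Therefore $\dd_1y_k=0$, and
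\[
E_2=H^*(G,\C)\ot\Lambda(y_1,y_3,y_5,\dots).
\]

This is a connected graded commutative Hopf algebra generated in odd degrees. Suppose that $\dd_r$ is the first nonzero differential with $r\ge2$. Let $x$ be a generator of least degree with $\dd_rx\ne0$. Then $\dd_rx$ is primitive. It has even degree, so it is also decomposable. In characteristic zero, a decomposable primitive element of such a Hopf algebra is zero \cite[Proposition 4.17]{MM}. This contradiction shows that $E_\infty=E_2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AHS} N.~Andruskiewitsch, I.~Heckenberger, H.-J.~Schneider, The Nichols algebra of a semisimple Yetter--Drinfeld module, Amer. J. Math. 132 (2010).
\bibitem{BS} P.~Baumann, F.~Schmitt, Classification of bicovariant differential calculi on quantum groups (a representation-theoretic approach), Commun. Math. Phys. 194 (1998).
\bibitem{Br} W.~Browder, Torsion in H-spaces, Ann. of Math. 74 (1961).
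\bibitem{BW} N.~Budur, B.~Wang, Absolute sets and the Decomposition Theorem, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020); arXiv:1702.06267.
\bibitem{EK} P.~Etingof, D.~Kazhdan, Quantization of Lie bialgebras, VI: quantization of generalized Kac--Moody algebras, Transform. Groups 13 (2008); arXiv:math/0004042.
\bibitem{HSch} I.~Heckenberger, H.-J.~Schneider, Yetter--Drinfeld modules over bosonizations of dually paired Hopf algebras, Adv. Math. 244 (2013).
\bibitem{HS1} I.~Heckenberger, A.~Sch\"uler, Higher order differential calculus on $SL_q(N)$, Czech. J. Phys. 47 (1997); arXiv:q-alg/9708013.
\bibitem{HS2} I.~Heckenberger, A.~Sch\"uler, Exterior algebras related to the quantum group $\mathcal O(O_q(3))$, Czech. J. Phys. 48 (1998); arXiv:math/9808086.
\bibitem{HS3} I.~Heckenberger, A.~Sch\"uler, De Rham cohomology and Hodge decomposition for quantum groups, Proc. London Math. Soc. 83 (2001); arXiv:math/0008195.
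\bibitem{J} B.~Jur\v co, Differential calculus on quantized simple Lie groups, Lett. Math. Phys. 22 (1991).
\bibitem{KSch} M.~Kapranov, V.~Schechtman, Shuffle algebras and perverse sheaves, Pure Appl. Math. Q. 16 (2020); arXiv:1904.09325.
\bibitem{KS} A.~Klimyk, K.~Schm\"udgen, Quantum Groups and Their Representations, Springer, 1997.
\bibitem{vdL} J.~van de Leur, A classification of contragredient Lie superalgebras of finite growth, Comm. Algebra 17 (1989).
\bibitem{MM} J.~Milnor, J.~Moore, On the structure of Hopf algebras, Ann. of Math. 81 (1965).
\bibitem{Ro} M.~Rosso, Quantum groups and quantum shuffles, Invent. Math. 133 (1998).
\bibitem{SV} V.~Schechtman, A.~Varchenko, Arrangements of hyperplanes and Lie algebra homology, Invent. Math. 106 (1991).
\bibitem{S1} A.~Sch\"uler, Differential Hopf algebras on quantum groups of type A, J. Algebra 214 (1999); arXiv:math/9805139.
\bibitem{S2} A.~Sch\"uler, Two exterior algebras for orthogonal and symplectic quantum groups, Compositio Math. 126 (2001); arXiv:math/9906044.
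\bibitem{U} S.~Ufer, Nichols algebras of $U_q(\fg)$-modules, preprint, 2004.
\bibitem{Wo} S.~L.~Woronowicz, Differential calculus on compact matrix pseudogroups (quantum groups), Commun. Math. Phys. 122 (1989).
\bibitem{Y} H.~Yamane, On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras, Publ. RIMS 35 (1999).
\end{thebibliography}
\end{document}
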